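\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,mdframed}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\CUT}{\mathsf{CUT}}
\newcommand{\SUM}{\mathsf{SUM}}
\newcommand{\CROSS}{\mathsf{CROSS}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\algnewcommand{\LineComment}[1]{\State \(\triangleright\) \emph{\color{blue} #1}}

\title{A Short Proof that Hypergraph Connectivity Takes $O(n)$ CUT Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
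Chakrabarty and Liao recently showed that a zero-error, polynomial-time algorithm can find the
connected components of an $n$-vertex weighted hypergraph with $O(n)$ expected CUT queries.
Their proof rests on two substantial earlier algorithms, one for coin weighing with real weights
and one for spanning forests of weighted graphs.

We give a short, self-contained proof of the same theorem that uses neither. The logarithmic
saving over binary search comes from a one-line identity about lines in a finite plane. The
identity evaluates many weighted sums, over disjoint sets of coordinates, at an amortized cost of
two unweighted sums each. The rest is Bor\r{u}vka's algorithm and a recursion on the two halves of
the vertex set.
\end{abstract}

\section{Introduction}

Let $H=(V,\cE,w)$ be a hypergraph on $n$ known vertices whose hyperedges and weights are hidden.
Hyperedges may have any size, and weights are arbitrary positive reals. For $S\subseteq V$, the
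query $\CUT(S)$ reveals the total weight of the hyperedges that have a vertex in $S$ and a vertex
outside $S$. Binary search finds the connected components of $H$ with $O(n\log n)$ such queries
(see~\cite{Harvey08}). The main theorem of Chakrabarty and Liao~\cite{CL26} removes the logarithm,
and the purpose of this paper is to give it a simpler proof.

\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]
\begin{result}[first proved in~\cite{CL26}]\label{rslt:main}
The connected components of a weighted hypergraph on $n$ vertices can be found by a randomized
algorithm that never errs, runs in polynomial time, and makes $O(n)$ $\CUT$ queries in expectation.
\end{result}
\end{mdframed}

\paragraph{The Earlier Proof.}
Suppose that the components induced on each of two disjoint vertex sets are known. Chakrabarty and
Liao observe that finding the components induced on their union is a connectivity problem in an
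ordinary weighted graph, the \emph{cross graph}. They find its non-isolated vertices with Choi's
randomized coin-weighing algorithm~\cite{Choi13}, adapted so that it never errs and needs no bound
on the sparsity. They then run the spanning forest algorithm of~\cite{LC24}. Each of these tools
comes from a paper of over twenty pages. Finally, they schedule the merges by the number of
components on each side, and account separately for thick merges, thin merges and a last round of
unbalanced merges.

\paragraph{Our Proof.}
We keep the cross graph, whose short analysis we include, and replace the other three ingredients.
\begin{itemize}
\item \emph{Coin weighing.} Two lines share at most one point. This fact lets us compute the centers
of mass of many intervals of a hidden nonnegative vector with $O(1)$ subset sums each
(Lemma~\ref{lem:lines}). Splitting intervals at their centers of mass then finds the support of the
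vector, deterministically and with no knowledge of its size (Lemma~\ref{lem:support}).
\item \emph{Graph connectivity.} We lay the vertices out in a square grid. One sweep over the rows
and one over the columns give each vertex, with constant probability, the two coordinates of a
neighbor (Lemma~\ref{lem:nbr}). This is all that Bor\r{u}vka's algorithm needs
(Lemma~\ref{lem:graph}). There is no degree estimation and no graph reconstruction.
\item \emph{Scheduling.} We split the vertex set in half and recurse. The cost is a telescoping sum
plus a geometric series.
\end{itemize}
No earlier query algorithm is invoked. Beyond elementary probability, the only outside fact we use
is Bertrand's postulate.

\subsection{Related Works}

The $\CUT$-query model is due to Rubinstein, Schramm and Weinberg~\cite{RSW18}. Zero-error
connectivity algorithms with $O(n)$ expected queries were given by Apers et al.~\cite{AEGLMN22} for
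unweighted graphs, and by Liao and Chakrabarty~\cite{LC24} for weighted ones. For zero-error
algorithms this is optimal already on graphs~\cite{AL21,Zhang26}. The idea of merging partial
solutions, and charging queries to the fall in the number of parts, was used in~\cite{CL24} to learn
partitions and extended to hypergraphs in~\cite{CL26}. The latter paper also treats the
reconstruction of even and of linear hypergraphs, which we do not consider.

Combining unweighted sums so as to produce large coefficients is the classical way to save a
logarithm in coin weighing~\cite{Lindstrom65,CM66,Bshouty09}. For $N$ coins of which $d$ have positive
real weight and the rest weigh nothing, Bshouty and Mazzawi~\cite{BM10} use
$O(d\log N/\log d+d\log\log d)$ deterministic weighings. Choi~\cite{Choi13} achieves
$O(d\log N/\log d)$ with randomization, and allows negative weights; see Kim~\cite{Kim12} for more
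history. The weighing scheme of~\cite{BM10,Kim12} yields a triangular system, in which a wrong guess
about one group of coins corrupts later groups and has to be detected and repaired.
Lemma~\ref{lem:lines} returns each weighted sum exactly and separately, so nothing is guessed. We do
not know of an earlier statement of this lemma.

Our other ingredients are standard. Lines over a finite field were used to design pooled tests by
Kautz and Singleton~\cite{KS64}, and pooling by the rows and columns of a grid is folklore in group
testing. Geometrically distributed levels~\cite{FM85}, and locating a lone nonzero coordinate by its
center of mass, are familiar from $\ell_0$-sampling. Ahn, Guha and McGregor~\cite{AGM12} used such
sampling to run Bor\r{u}vka's algorithm on linear measurements of a graph.

\section{Algorithm for Connected Components}

Let $\Gamma$ be the graph on $V$ in which two distinct vertices are adjacent if some hyperedge
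contains both. The components of $H$ are those of $\Gamma$. To find the components of an induced
subgraph $\Gamma[U]$, we will solve the problem on the two halves of $U$ and merge the answers. We
first build the subroutines for the merge.

\subsection{Subroutine: Coin Weighing via Lines in a Plane}

A $\SUM$ query to a hidden vector $x\in\RR^N$ names a set $S\subseteq[N]$ and returns
$x(S):=\sum_{i\in S}x_i$.

\begin{lemma}[Weighted sums]\label{lem:lines}
Let $q$ be a prime, let $J_1,\dots,J_k\subseteq[N]$ be disjoint, and let each index $i$ in their
union have a given coefficient $c_i\in\{0,1,\dots,q\}$. Then all $k$ sums $\sum_{i\in J_t}c_ix_i$ can
be computed with at most $2k+q^2$ $\SUM$ queries.
\end{lemma}

\begin{proof}
Suppose first that $k\le q^2$. The plane $\FF_q^2$ has $q^2$ non-vertical lines. Each has $q$ points,
and any two share at most one point. Choose distinct such lines $\ell_1,\dots,\ell_k$. For each
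$i\in J_t$, choose a set $P_i\subseteq\ell_t$ of exactly $c_i$ points, and put $P_i=\emptyset$ for
all remaining indices. For every point $p$ of the plane, query $y_p:=x(\{i: p\in P_i\})$.

If $i\in J_t$ then $|P_i\cap\ell_t|=c_i$, and otherwise $|P_i\cap\ell_t|\le 1$. Hence
\[
\sum_{p\in\ell_t}y_p
\;=\;\sum_{i}|P_i\cap\ell_t|\,x_i
\;=\;\sum_{i\in J_t}c_ix_i\;+\;x\bigl(\{i\notin J_t: P_i\cap\ell_t\neq\emptyset\}\bigr).
\]
The left side is known and the last term is a single $\SUM$ query. So $q^2+k$ queries give all $k$
sums. For general $k$, handle the sets in groups of at most $q^2$. This takes
$\lceil k/q^2\rceil q^2+k\le 2k+q^2$ queries.
\end{proof}

\begin{lemma}[Finding the support]\label{lem:support}
There is a deterministic polynomial-time procedure \textsc{Support} that finds the support of any
$x\in\RR^N_{\ge0}$ with $O(d+N^{1/3})$ $\SUM$ queries, where $d$ is the unknown size of the support.
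\end{lemma}

\begin{proof}
Fix a prime $q$. We show by induction on $h$ that, for a vector of length $q^h$,
\begin{equation}\label{eq:support}
1+h\,(12d+q^3)\ \text{ queries suffice.}
\end{equation}
The lemma follows by taking $h=9$, letting $q$ be the least prime with $q\ge N^{1/9}$, and padding $x$
with zeros. Indeed, $q=O(N^{1/9})$ by Bertrand's postulate.

For $h=0$, query the only coordinate. For $h\ge1$, cut the coordinates into intervals of length $q$.
The sums of $x$ over these intervals form a nonnegative vector of length $q^{h-1}$ with at most $d$
positive entries, and a $\SUM$ query to it is a $\SUM$ query to $x$. By induction we find the
intervals with positive sum. Call them \emph{live}.

We continue in rounds until no interval is live. In a round, for every live interval
$J=\{a,\dots,b\}$, we compute its rounded center of mass
\[
j:=a+\left\lfloor\frac{\sum_{i\in J}(i-a)\,x_i}{x(J)}\right\rfloor ,
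\]
using Lemma~\ref{lem:lines} for all the numerators and one query for each denominator. We query $x_j$
and report $j$ if $x_j>0$. We then query the intervals $\{a,\dots,j-1\}$ and $\{j+1,\dots,b\}$, and
those with positive sum become live in place of $J$. A round with $k$ live intervals costs at most
$6k+q^2$ queries.

The live intervals stay disjoint and cover the unreported part of the support, so the output is
correct. They get shorter in every round, so there are at most $q$ rounds. It remains to count the
intervals processed. Since $x\ge0$, the index $j$ lies between the first and the last support element
of $J$, inclusive. Therefore either $j$ is reported, or $J$ is replaced by \emph{two} live intervals.
In both cases the quantity
\[
2\cdot\#\{\text{unreported support elements}\}-\#\{\text{live intervals}\}
\]
falls by at least one. It starts at no more than $2d$. It is never negative, because every live
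interval contains an unreported support element. So at most $2d$ intervals are processed, and the
rounds together cost at most $12d+q^3$ queries. This proves~\eqref{eq:support}.
\end{proof}

\begin{remark}
If an upper bound $d$ on the support size is known, with $2\le d\le N$, one can instead let $q$ be the
least prime with $q\ge d^{1/3}$ and take $h=\lceil\log_qN\rceil$. Then~\eqref{eq:support} is
$O(d\log N/\log d)$, which is the deterministic bound of~\cite{BM10} without its $d\log\log d$ term.
We do not need this.
\end{remark}

\subsection{Subroutine: Graph Components via Grid Sweeps}

In this subsection $G$ is a hidden graph on $s\ge1$ known vertices, given by symmetric weights
$W(u,v)\ge0$ with $W(u,u)=0$. Its edges are the pairs of positive weight. We access it through the
queries
\[
\CROSS(A,B):=\sum_{u\in A}\sum_{v\in B}W(u,v),
\]
where the vertex sets $A$ and $B$ are allowed to overlap.

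Given vertex sets $T$ and $A$, consider the nonnegative vector $(\CROSS(\{u\},A))_{u\in T}$. Its sum
over $S\subseteq T$ is the single query $\CROSS(S,A)$. So \textsc{Support} can list the vertices of
$T$ that have a neighbor in $A$, at a cost of $O(1)$ queries per listed vertex plus an overhead of
$O(s^{1/3})$. Algorithm~\ref{alg:nbr} is arranged so that each vertex is listed at most twice and the
overhead is paid only about $\sqrt s\log s$ times.

\begin{algorithm}[ht!]
\caption{Finding Neighbors}\label{alg:nbr}
\begin{algorithmic}[1]
\Procedure{FindNeighbors}{$G$}
  \LineComment{Output: the set $D$ of non-isolated vertices, and a set $F$ of edges of $G$}
  \State Place the vertices in distinct cells of an $m\times m$ grid, where $m=\lceil\sqrt s\,\rceil$.
  \State Give each vertex an independent \emph{level}, equal to $j\ge1$ with probability $2^{-j}$.
  \State Let $\Lambda$ be the highest level assigned.
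  \State $T\gets V(G)$ \label{line:start}
  \For{$j=\Lambda,\Lambda-1,\dots,1$}
    \For{$a=1,\dots,m$}
      \State $A\gets$ the vertices of level $j$ in row $a$
      \State $S\gets$ the vertices of $T$ with a neighbor in $A$, listed by \textsc{Support}
      \State Set $\alpha(u)\gets a$ for all $u\in S$, and $T\gets T\setminus S$. \label{line:end}
    \EndFor
  \EndFor
  \State $D\gets V(G)\setminus T$; \ $F\gets\emptyset$
  \State Repeat Lines~\ref{line:start}--\ref{line:end} with columns in place of rows and $\beta$ in place of $\alpha$.
  \For{$u\in D$}
    \If{cell $(\alpha(u),\beta(u))$ holds a vertex $v$ and $\CROSS(\{u\},\{v\})>0$}
      \State Add $uv$ to $F$.
    \EndIf
  \EndFor
  \State \Return $(D,F)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Finding neighbors]\label{lem:nbr}
\textsc{FindNeighbors} always returns the set $D$ of non-isolated vertices of $G$ and a set $F$ of
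edges of $G$. Each $u\in D$ is an endpoint of an edge of $F$ with probability at least $1/3$. The
expected number of $\CROSS$ queries is $O(|D|+s^{9/10})$.
\end{lemma}

\begin{proof}
In each of the two sweeps the sets $A$ cover $V(G)$. Thus a sweep lists every non-isolated vertex
exactly once, and lists no isolated vertex. So $D$ is correct. Every pair in $F$ has been checked to
be an edge.

By Lemma~\ref{lem:support}, the number of queries is $O(|D|+m\Lambda s^{1/3})$. Since
$\EE[\Lambda]\le\sum_{j\ge1}\min(1,s2^{1-j})=O(\log(2s))$, its expectation is
$O(|D|+s^{5/6}\log(2s))=O(|D|+s^{9/10})$.

Fix $u\in D$, and call an assignment of levels to its neighbors \emph{good} if exactly one neighbor
$v$ attains the highest level among them. For a good assignment, in either sweep, the first set $A$
to contain a neighbor of $u$ is the one containing $v$. Hence $(\alpha(u),\beta(u))$ is the cell of
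$v$, and $uv\in F$. Now take an assignment that is not good, and raise by one the level of the first
neighbor (in some fixed order) that attains the maximum. The result is a good assignment of exactly
half the probability. This map is injective, since lowering the unique maximum by one undoes it.
Therefore $\Pr[\text{good}]\ge\frac12(1-\Pr[\text{good}])$, that is, $\Pr[\text{good}]\ge1/3$.
\end{proof}

\begin{lemma}[Bor\r{u}vka's algorithm]\label{lem:graph}
There is a zero-error procedure \textsc{GraphCC} that finds the components of $G$ with
$O(s-c+s^{9/10})$ expected $\CROSS$ queries, where $c$ is the number of components.
\end{lemma}

\begin{proof}
Repeat the following phase until no vertex remains. Run \textsc{FindNeighbors} on the current graph
to get $(D,F)$. Output and delete the isolated vertices. Contract each component of $(D,F)$ to one
vertex, adding the weights of parallel edges and discarding loops. Every current vertex stands for a
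connected set of vertices of $G$, and it is isolated exactly when that set is a component. So the
output is always correct.

After each contraction we query $\CROSS(K,K)$ in $G$ for every current vertex $K\subseteq V(G)$. This
takes at most $|D|$ queries. A query $(\mathcal A,\mathcal B)$ to the contracted graph then costs just
one query to $G$, because its answer is
\[
\CROSS\Bigl(\,\bigcup_{K\in\mathcal A}K,\ \bigcup_{K\in\mathcal B}K\Bigr)
-\sum_{K\in\mathcal A\cap\mathcal B}\CROSS(K,K).
\]

If the edges of $F$ touch $z$ vertices, then $(D,F)$ has at most $|D|-z/2$ components. By
Lemma~\ref{lem:nbr}, this is at most $\frac56|D|$ in expectation. Let $d$ be the number of
non-isolated vertices of $G$, and let $s_t$ be the number of vertices left after $t\ge1$ phases. Since
each phase uses fresh randomness, $\EE[s_t]\le(5/6)^td$. The first phase costs $O(d+s^{9/10})$
expected queries. Conditioned on the past, phase $t+1$ costs $O(s_t)$ expected queries. The expected
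total is therefore $O(d+s^{9/10})$. Finally $d\le2(s-c)$, because a component with $r\ge2$ vertices
contributes $r$ to $d$ and $r-1$ to $s-c$.
\end{proof}

\subsection{Merging via the Cross Graph}

We return to the hypergraph. The construction in this subsection is that of Chakrabarty and
Liao~\cite{CL26}, with the weights doubled.

Let $U\subseteq V$ be the disjoint union of $L$ and $R$. Let $\cI$ and $\cJ$ be the families of
components of $\Gamma[L]$ and $\Gamma[R]$. A hyperedge is a clique of $\Gamma$, so
\begin{equation}\label{eq:indep}
\text{every hyperedge meets at most one member of $\cI$ and at most one member of $\cJ$.}
\end{equation}
Put $w'(e):=2w(e)$ if $e\subseteq U$, and $w'(e):=w(e)$ otherwise. The \textbf{cross graph}
$G[\cI,\cJ]$ is the bipartite graph with sides $\cI$ and $\cJ$ in which the weight between $I\in\cI$
and $J\in\cJ$ is the sum of $w'(e)$ over the hyperedges $e$ that meet both $I$ and $J$.

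\begin{lemma}\label{lem:cross}
Taking the union of the sets in each component of $G[\cI,\cJ]$ gives the components of $\Gamma[U]$.
Any $\CROSS$ query to $G[\cI,\cJ]$ can be answered with six $\CUT$ queries to $H$.
\end{lemma}

\begin{proof}
The members of $\cI\cup\cJ$ partition $U$ into connected sets. Two of them are joined by an edge of
$\Gamma$ exactly when they are adjacent in the cross graph. This gives the first claim.

Let $A\subseteq\cI$ and $B\subseteq\cJ$, and let $P$ and $Q$ be the unions of their members. We claim
that
\begin{equation}\label{eq:cross}
\CROSS(A,B)\;=\sum_{e\text{ meets both $P$ and $Q$}}w'(e)\;=\;\CUT(P)+\CUT(Q)-\CUT(P\cup Q).
\end{equation}
The first equality holds because, by~\eqref{eq:indep}, each hyperedge in the sum contributes to
exactly one pair in $A\times B$. For the second, consider what a hyperedge $e$ contributes to the
right side. If $e$ misses $P$, it adds nothing to $\CUT(P)$ and the same amount to $\CUT(Q)$ and
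$\CUT(P\cup Q)$, so it contributes $0$. The same holds if $e$ misses $Q$. If $e$ meets both, it is
cut by $P$ and by $Q$. Moreover $e\cap U\subseteq P\cup Q$ by~\eqref{eq:indep}, so $e$ is cut by
$P\cup Q$ exactly when $e\not\subseteq U$. It thus contributes $w'(e)$, which proves~\eqref{eq:cross}.

For arbitrary $A,B\subseteq\cI\cup\cJ$, apply~\eqref{eq:cross} to both terms on the right of
\[
\CROSS(A,B)=\CROSS(A\cap\cI,B\cap\cJ)+\CROSS(B\cap\cI,A\cap\cJ).\qedhere
\]
\end{proof}

\subsection{Connected Components of the Hypergraph}

The full algorithm is the call \textsc{Components}$(V)$ of Algorithm~\ref{alg:main}. By
Lemmas~\ref{lem:graph} and~\ref{lem:cross} and induction on $|U|$, its output is always correct.

\begin{algorithm}[ht!]
\caption{Components by Halving}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Components}{$U$}
  \LineComment{Input: a nonempty set $U\subseteq V$}
  \LineComment{Output: the components of $\Gamma[U]$}
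  \If{$|U|=1$} \Return $\{U\}$ \EndIf
  \State Split $U$ into sets $L$ and $R$ whose sizes differ by at most one.
  \State $\cI\gets$ \textsc{Components}$(L)$; \ $\cJ\gets$ \textsc{Components}$(R)$
  \State Run \textsc{GraphCC} on $G[\cI,\cJ]$, answering its queries by Lemma~\ref{lem:cross}. \label{line:merge}
  \State \Return the union of the sets in each component found.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Number of Queries.}
Let $c(U)$ be the number of components of $\Gamma[U]$. The cross graph in Line~\ref{line:merge} has
$c(L)+c(R)\le|U|$ vertices and $c(U)$ components. By Lemmas~\ref{lem:graph} and~\ref{lem:cross}, the
expected number of $\CUT$ queries made in this line is
\[
O\bigl(c(L)+c(R)-c(U)\bigr)+O\bigl(|U|^{9/10}\bigr).
\]
Summed over the recursion tree, the differences $c(L)+c(R)-c(U)$ telescope to $n-c(V)$. At depth $j$
there are at most $2^j$ calls, each with $|U|\le\lceil n/2^j\rceil$, and they reach
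Line~\ref{line:merge} only if $2^j<n$. So the terms $|U|^{9/10}$ add up to at most
\[
\sum_{j\ge0:\,2^j<n}2^j\Bigl(\frac{2n}{2^j}\Bigr)^{9/10}
=(2n)^{9/10}\sum_{j\ge0:\,2^j<n}2^{j/10}=O(n).
\]

\paragraph{Running Time.}
As usual with real weights, an arithmetic operation or a comparison counts as one step. We only form
small integer combinations of oracle answers and quotients of two such combinations, so for rational
weights the bit lengths are polynomial as well. A phase of \textsc{GraphCC} takes expected polynomial
time. The expected number of phases in a call is at most $1+\sum_{t\ge1}\EE[s_t]=O(n)$, and there are
$n-1$ calls. Hence the expected running time is at most a fixed polynomial $p(n)$.

To get polynomial time in the worst case, abandon the run if it exceeds $n\,p(n)$ steps. In that event
learn $\Gamma$ outright with $O(n^2)$ queries: by~\eqref{eq:cross} with $U=\{u,v\}$, the vertices $u$
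and $v$ are adjacent exactly when $\CUT(\{u\})+\CUT(\{v\})>\CUT(\{u,v\})$. By Markov's inequality this
happens with probability at most $1/n$, so it adds $O(n)$ expected queries. We have proved the
following, which is Result~\ref{rslt:main}.

\begin{theorem}
On every weighted hypergraph with $n$ vertices, Algorithm~\ref{alg:main} with the above cutoff runs in
polynomial time, always outputs the connected components, and makes $O(n)$ $\CUT$ queries in
expectation.
\end{theorem}

\end{document}
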